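\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,text={450pt,650pt},centering]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Qh}{\widehat{\mathcal{Q}}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\bF}{\bar F}
\newcommand{\bG}{\bar G}
\newcommand{\bc}{\bar c}
\newcommand{\bd}{\bar d}
\newcommand{\tg}{\tilde g}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\half}{\tfrac12}

\title{A Short Proof of the Quantum Affine Symmetry\\ of the Deformed Hubbard Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beisert, Galleas and Matsumoto found that the R-matrix of the deformed Hubbard chain is invariant under an exceptional quantum affine algebra based on centrally extended $\mathfrak{sl}(2|2)$. We prove their theorem without using the entries of the R-matrix. Four vectors generate the tensor product of two fundamental representations, and this reduces the affine invariance to an identity between vectors with two components. We also derive the Hopf structure, the fundamental representation, and the conventional and Yangian limits. All calculations are done by hand.
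\end{abstract}

\section{Introduction and Overview}

Trigonometric solutions of the Yang--Baxter equation usually arise as intertwiners of quantum affine algebras \cite{Drinfeld,Jimbo}. The non-affine subalgebra leaves some coefficients of the R-matrix open, and the affine generators determine them. The one-dimensional Hubbard model behaves differently. Shastry's R-matrix \cite{Shastry} is already fixed by a central extension of $\mathfrak{sl}(2|2)$ \cite{B05,B06}. Its Yangian symmetry is therefore a set of surplus equations, which were confirmed by computer algebra in \cite{B07}.

The same holds after quantum deformation. Beisert and Koroteev \cite{BK} determined the R-matrix of a deformed algebra $\Q$ and related it to the Alcaraz--Bariev chain \cite{AB}. Beisert, Galleas and Matsumoto \cite{BGM} then introduced an affine extension $\Qh_0$ with a second fermionic node, and a specialization $\Qh$ that leaves this R-matrix invariant. Their proof of invariance starts from the explicit R-matrix. It rests on a calculation, not displayed there, that an inversion of the spectral parameters changes the matrix only by a scalar factor. The algebra $\Qh$ was later used to construct bound state S-matrices \cite{LMR}. For a free-fermion approach to the undeformed model see \cite{MST}, and for the current state of the classical theory see \cite{BIM}.

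Here we show that the affine invariance follows directly from the defining relations. With the definitions of Secs.~\ref{sec:hopf} and~\ref{sec:rep}, the result reads as follows.

\paragraph{Theorem.}
{\itshape
\begin{enumerate}
\item[(a)] $\Qh_0$ is a Hopf superalgebra.
\item[(b)] Every regular fundamental representation of $\Q$ has exactly two extensions to $\Qh$ of the form \eqref{eq:rep}, \eqref{eq:repK}. They have $(U_4,V_4)=\pm(U_2^{-1},V_2^{-1})$.
\item[(c)] Let $\VV,\VV'$ be two such representations, and suppose that the two quartic Serre elements of $\Q$ are non-zero on $\VV\otimes\VV'$. If a linear map $\R$ on this space satisfies
\begin{equation}\label{eq:coco}
\R\,\Delta(X)=\widetilde\Delta(X)\,\R
\end{equation}
for all $X\in\Q$, then it does so for all $X\in\Qh$. By continuity, the R-matrix of \cite{BK} is invariant under $\Qh$ wherever it is finite.
\end{enumerate}}

The new argument is the proof of (c). The failure of \eqref{eq:coco} for the affine generator $E_4$ supercommutes with the lowering generators of $\Q$. Because of the central extension, these generate the whole tensor product from four vectors. On two of them the failure vanishes for reasons of weight. On the other two, $E_4$ acts like an element of $\Q$ whose coefficients are symmetric in the two sites.

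Testing an intertwiner on distinguished vectors is a familiar device \cite{Jimbo}. It is also used in \cite{LMR}, where affine invariance is an input. For (a) we use the standard method of skew-primitive elements, see \cite{AS}, as \cite{BGM} does for the mixed relations. The algebra, the ansatz in (b) and the two limits are due to \cite{BGM}. The proof of the theorem uses no result of \cite{BGM}.

Parts (a), (b) and (c) are proved in Secs.~\ref{sec:hopf}, \ref{sec:rep} and~\ref{sec:rmat}. For completeness, Secs.~\ref{sec:conv} and~\ref{sec:yang} recover the two limits. App.~\ref{app:exist}, which the theorem does not need, shows that the existence of the R-matrix can be established in the same spirit.

\section{Hopf Algebra Structure}\label{sec:hopf}

We work over $\mathbb{C}$ with $q^4\neq1$, and set $r=q^{1/2}$ and $h=q-q^{-1}$. The indices $i,j$ run over $1,\dots,4$, and $k,l$ over the fermionic nodes $2,4$. Tensor products are graded, and $\widetilde\Delta$ is the opposite coproduct.

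\paragraph{Generators.}
The generators are $E_j,F_j$, which are odd for $j=2,4$, and commuting invertible elements $K_j,U_k,V_k$. The $U_k,V_k$ are central, $V_k^{-2}=K_1K_k^2K_3$, and
\begin{equation}\label{eq:cartan}
\begin{aligned}
K_iE_jK_i^{-1}&=q^{A_{ij}}E_j,\\
K_iF_jK_i^{-1}&=q^{-A_{ij}}F_j,
\end{aligned}
\qquad
A=\begin{pmatrix}2&-1&0&-1\\-1&0&1&0\\0&1&-2&1\\-1&0&1&0\end{pmatrix}.
\end{equation}
We put $U_1=U_3=1$ and
\begin{equation}
\bF_j=U_jF_j,\qquad G_j=U_jK_j^{-1},\qquad \bG_j=U_jK_j .
\end{equation}

\paragraph{Algebra.}
The remaining relations are
\begin{gather}
[E_i,\bF_j\}=m_{ij}(\bG_j-G_i),\label{eq:mixed}\\
[X_1,X_3]=\{X_k,X_l\}=0,\label{eq:quad}\\
X_j^2X_k-(q+q^{-1})X_jX_kX_j+X_kX_j^2=0\qquad(j=1,3),\label{eq:cubic}\\
P_k(E)=p_k(1-G_1G_k^2G_3),\qquad P_k(\bF)=\bar p_k(1-\bG_1\bG_k^2\bG_3).\label{eq:quartic}
\end{gather}
Here $X$ stands for $E$ or $\bF$, and the quartic Serre elements are
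\begin{align}
P_k(X)={}&X_1X_kX_3X_k+X_kX_3X_kX_1+X_3X_kX_1X_k+X_kX_1X_kX_3\nonumber\\
&-(q+q^{-1})X_kX_1X_3X_k .
\end{align}
We have $m_{11}=-m_{33}=1/h$. The constants $m_{kl},p_k,\bar p_k$ may be arbitrary for now, and all other $m_{ij}$ vanish. The algebra $\Qh_0$ of \cite{BGM} is the case
\begin{equation}\label{eq:const}
m_{22}=m_{44}=-\frac1h,\quad m_{24}=-\frac{\tg}{\ta},\quad m_{42}=\tg\ta,\quad
p_k=g_k\alpha_k,\quad \bar p_k=-\frac{g_k}{\alpha_k}.
\end{equation}
Omitting node 4 gives $\Q$.

\paragraph{Coalgebra.}
The elements $K_j,U_k,V_k$ are group-like, and
\begin{equation}\label{eq:copro}
\Delta E_j=E_j\otimes1+G_j\otimes E_j,\qquad
\Delta\bF_j=\bF_j\otimes\bG_j+1\otimes\bF_j .
\end{equation}
The counit vanishes on $E_j$ and $\bF_j$. The antipode is $S(E_j)=-G_j^{-1}E_j$ and $S(\bF_j)=-\bF_j\bG_j^{-1}$.

\paragraph{Mirror Map.}
The substitution
\begin{equation}\label{eq:mirror}
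E_j\leftrightarrow\bF_j,\quad K_j\to K_j^{-1},\quad V_k\to V_k^{-1},\qquad
p_k\leftrightarrow\bar p_k,\quad m_{kl}\to-m_{lk},
\end{equation}
with $U_k$ fixed, exchanges $G_j$ with $\bG_j$ and $\Delta$ with $\widetilde\Delta$. It preserves the form of all relations. Hence any statement about the $E_j$ that is proved for general constants has a counterpart for the $\bF_j$.

\paragraph{Compatibility.}
Before \eqref{eq:mixed}--\eqref{eq:quartic} are imposed, these formulas clearly define a Hopf superalgebra. Say that $x$ has \emph{type} $(\gamma,\gamma')$ if $\Delta x=x\otimes\gamma+\gamma'\otimes x$ with group-like $\gamma,\gamma'$. Such an element generates a Hopf ideal, and $\gamma-\gamma'$ is an example. It therefore suffices to show that both sides of each relation have the same type, modulo the preceding relations.

Since $A$ is symmetric, the cross terms in $\Delta[E_i,\bF_j\}$ cancel. This bracket thus has type $(\bG_j,G_i)$, as required by \eqref{eq:mixed}. By the mirror map we may now take $X=E$. The cross terms for \eqref{eq:quad} cancel because $A_{13}=A_{kl}=0$.

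Fix $k$, and put $q_1=q$, $q_3=q^{-1}$ and $L_j=E_jE_k-q_jE_kE_j$ for $j=1,3$. Then
\begin{equation}
\Delta L_j=L_j\otimes1+G_jG_k\otimes L_j+(1-q_j^2)\,E_jG_k\otimes E_k .
\end{equation}
The cubic element is $E_jL_j-q_j^{-1}L_jE_j$. The only non-zero cross terms in its coproduct are $\pm(1-q_j^{-2})E_jG_jG_k\otimes L_j$, and they cancel.

Modulo \eqref{eq:quad}, the quartic element is $\{L_1,L_3\}$. Five of its seven cross terms vanish individually, because $G_3G_k$ commutes with $L_1$, $G_1G_k$ commutes with $L_3$, $L_jE_k=-q_jE_kL_j$, and $E_k^2=0$. The other two add up to
\begin{equation}
(1-q^{-2})\bigl(L_1E_3-qE_3L_1-q^2L_3E_1+qE_1L_3\bigr)G_k\otimes E_k ,
\end{equation}
which is zero since $E_1E_3=E_3E_1$. So $P_k(E)$ has type $(1,G_1G_k^2G_3)$, and (a) follows.

\section{Fundamental Representation}\label{sec:rep}

\paragraph{Matrices.}
Let $\VV$ have even basis vectors $v_1,v_2$ and odd ones $v_3,v_4$. The generators move them around a cycle:
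\begin{equation}\label{eq:rep}
\begin{aligned}
E_1v_1&=v_2,& E_kv_2&=a_kv_3,& E_3v_3&=v_4,& E_kv_4&=b_kv_1,\\
F_1v_2&=v_1,& \bF_kv_3&=\bd_kv_2,& F_3v_4&=v_3,& \bF_kv_1&=\bc_kv_4 .
\end{aligned}
\end{equation}
All other matrix elements vanish. Our $\bc_k,\bd_k$ are $U_k$ times the $c_k,d_k$ of \cite{BGM}. The central elements act as numbers. The vectors $v_1,\dots,v_4$ have \emph{weights} $(-1,0)$, $(1,0)$, $(0,1)$, $(0,-1)$, and on weight $(n_1,n_3)$
\begin{equation}\label{eq:repK}
K_1=q^{n_1},\qquad K_3=q^{n_3},\qquad K_k=r^{-n_1-n_3}V_k^{-1}.
\end{equation}
We use the variables
\begin{equation}
s_k=U_k/V_k,\qquad t_k=U_kV_k .
\end{equation}
Then $(G_k,\bG_k)$ equals $(rt_k,s_k/r)$ on $v_2,v_3$ and $(t_k/r,rs_k)$ on $v_1,v_4$.

Every monomial in \eqref{eq:quad} and \eqref{eq:cubic} acts as zero. Going once around the cycle gives $P_k(E)=a_kb_k$ and $P_k(\bF)=\bc_k\bd_k$. The relations \eqref{eq:mixed} that involve an even node hold by inspection. We thus have a representation exactly when
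\begin{equation}\label{eq:constraints}
\begin{aligned}
a_k\bd_l&=m_{kl}(s_l/r-rt_k),&\qquad a_kb_k&=p_k(1-t_k^2),\\
b_k\bc_l&=m_{kl}(rs_l-t_k/r),& \bc_k\bd_k&=\bar p_k(1-s_k^2).
\end{aligned}
\end{equation}

From now on we drop the subscript 2 from $a,b,\bc,\bd,s,t,U,V$. The four constraints with $k=l=2$ define the fundamental representations of $\Q$. We call one \emph{regular} if $ab\bc\bd\neq0$, that is, if $s^2\neq1\neq t^2$. This includes every point at which the $x^\pm$-parametrization of \cite{BGM} is defined.

\paragraph{Constrained Parameters.}
The algebra $\Qh$ is $\Qh_0$ with the non-zero constants
\begin{equation}\label{eq:special}
g_2=g_4=g,\qquad \alpha_2=\alpha,\qquad \alpha_4=\alpha\ta^2,\qquad \tg^2=\frac{g^2}{1-g^2h^2}.
\end{equation}
Introduce
\begin{equation}
\begin{aligned}
\Phi(s,t)&=s^2+t^2-(q+q^{-1})st=(s/r-rt)(rs-t/r),\\
\Pi(s,t)&=(1-s^2)(1-t^2),\\
\Psi(s,t)&=1+s^2t^2-(q+q^{-1})st=\Phi(s,t)+\Pi(s,t).
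\end{aligned}
\end{equation}
The identity $(a\bd)(b\bc)=(ab)(\bc\bd)$ places $(s,t)$ on a curve. With $\eta=h^2\tg^2$, the relation $\Psi=\Phi+\Pi$ gives three equivalent equations for it:
\begin{equation}\label{eq:curve}
\Phi=-h^2g^2\,\Pi,\qquad \tg^2\Psi=g^2\Pi,\qquad \Phi=-\eta\Psi .
\end{equation}
A point of this curve and the normalization $a$ are the two parameters of the representation.

\paragraph{Two-Parameter Family.}
For a regular representation of $\Q$, the four constraints with $k\neq l$ determine $a_4,b_4,\bc_4,\bd_4$ in terms of $s_4,t_4$. The constraints on $a_4\bd_4$ and $b_4\bc_4$ then become
\begin{equation}\label{eq:rest1}
(1+\eta)\bigl(q^{\mp1}ss_4+q^{\pm1}tt_4\bigr)=st_4+s_4t+\eta(st+s_4t_4).
\end{equation}
Those on $a_4b_4$ and $\bc_4\bd_4$ become
\begin{equation}\label{eq:rest2}
\tg^2\Phi(s,t_4)=-g^2\Pi(s,t_4),\qquad \tg^2\Phi(s_4,t)=-g^2\Pi(s_4,t).
\end{equation}
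For
\begin{equation}\label{eq:lift}
s_4=1/s,\qquad t_4=1/t,
\end{equation}
equation \eqref{eq:rest1} is the third form of \eqref{eq:curve}, and \eqref{eq:rest2} is the second. So the extension exists, and all its eight coefficients are non-zero.

There is no other solution. As $1+\eta=\tg^2/g^2\neq0$, the difference of the two equations \eqref{eq:rest1} gives $ss_4=tt_4=:\lambda$. Either equation is then quadratic in $\lambda$, with roots $1$ and $s^2t^2$. For the second root, $\Phi(s,t_4)=s^2\Psi$ and $\Phi(s_4,t)=t^2\Psi$, so \eqref{eq:rest2} reduces to
\begin{equation}
(1+s^2)(1-s^2t^2)=(1+t^2)(1-s^2t^2)=0 .
\end{equation}
This forces $s^2t^2=1$, so again $\lambda=1$. Finally, \eqref{eq:lift} means $(U_4,V_4)=\pm(U^{-1},V^{-1})$, which proves (b). The sign does not affect $E_4,\bF_4,G_4,\bG_4$.

\section{Fundamental R-Matrix}\label{sec:rmat}

Let $\WW=\VV\otimes\VV'$ and $\WW'=\VV'\otimes\VV$, where primes mark the parameters of $\VV'$. The algebra acts on both spaces through $\Delta$, which we suppress. We write $v_iv_j$ for $v_i\otimes v_j$, and $w_i=v_iv_i$. By \eqref{eq:quartic}, the hypothesis of (c) is that the numbers
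\begin{equation}\label{eq:generic}
P_2(\bF)=\bar p_2(1-s^2s'^2),\qquad P_2(E)=p_2(1-t^2t'^2)
\end{equation}
are non-zero.

\paragraph{Cyclic Vectors.}
\emph{The vectors $w_1,\dots,w_4$ generate $\WW$ under $F_1,\bF_2,F_3$.}

The $w_i$ span the weight spaces $(\pm2,0)$ and $(0,\pm2)$, which we call corners. The other weights are $(\pm1,\pm1)$ and $(0,0)$. The operators $F_1,\bF_2,F_3$ shift weights by $(-2,0)$, $(1,-1)$, $(0,2)$. The only steps that avoid the corners are therefore
\begin{equation}
(0,0)\xrightarrow{\ \bF_2\ }(1,-1)\xrightarrow{\,F_1,F_3\,}\pm(1,1)\xrightarrow{\,F_3,F_1\,}(-1,1)\xrightarrow{\ \bF_2\ }(0,0).
\end{equation}
Since $\bF_2^2=0$, at most four such steps can follow each other. So a word of length eight, applied to a weight vector, either gives zero or passes through a multiple of some $w_i$. Now $P_2(\bF)^2$ is a combination of such words, and it acts as a non-zero number. This proves the claim.

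\paragraph{Exchange-Symmetric Identities.}
\emph{With $\kappa_k=p_k/m_{k2}$ we have}
\begin{equation}\label{eq:key}
\sum_{k=2,4}\frac{\kappa_k}{a_ka_k'}\,E_kw_2=\frac{F_3\bF_2F_1w_2}{\bc\,\bc'},\qquad
\sum_{k=2,4}\frac{\kappa_k}{b_kb_k'}\,E_kw_4=\frac{F_1\bF_2F_3w_4}{\bd\,\bd'}.
\end{equation}

Dividing the constraint on $b_k\bc$ by the one on $a_kb_k$ gives
\begin{equation}
\frac{\kappa_k}{a_k}=\frac1{\bc}\,\frac{rs-t_k/r}{1-t_k^2}.
\end{equation}
Because $t_2t_4=1$, the sum $\sum_kt_k^n/(1-t_k^2)$ equals $1,0,-1$ for $n=0,1,2$. Hence
\begin{equation}\label{eq:onesite}
\sum_k\frac{\kappa_k}{a_k}=\frac{rs}{\bc},\qquad
\sum_k\frac{\kappa_kt_k}{a_k}=\frac1{r\bc}.
\end{equation}
The coproduct \eqref{eq:copro} gives
\begin{equation}\label{eq:act2}
\begin{aligned}
E_kw_2&=a_k\,v_3v_2+rt_ka_k'\,v_2v_3,\\
F_3\bF_2F_1w_2&=F_3\bF_2(q\,v_1v_2+v_2v_1)=rs'\bc\,v_3v_2+\bc'\,v_2v_3 .
\end{aligned}
\end{equation}
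So the $v_3v_2$-component of the first identity in \eqref{eq:key} is the first equation of \eqref{eq:onesite} for $\VV'$. Its $v_2v_3$-component is the second equation of \eqref{eq:onesite} for $\VV$.

The constraints \eqref{eq:constraints} are unchanged by $a_k\leftrightarrow b_k$, $\bc_k\leftrightarrow\bd_k$, $r\to1/r$. The second identity therefore follows in the same way from
\begin{equation}\label{eq:act4}
\begin{aligned}
E_kw_4&=b_k\,v_1v_4-r^{-1}t_kb_k'\,v_4v_1,\\
F_1\bF_2F_3w_4&=F_1\bF_2(q^{-1}v_3v_4+v_4v_3)=r^{-1}s'\bd\,v_1v_4-\bd'\,v_4v_1 .
\end{aligned}
\end{equation}

\paragraph{Cocommutativity.}
Let $T:\WW\to\WW'$ be $\R$ followed by the graded permutation. Then \eqref{eq:coco} says that $T$ commutes with $X$, and we assume this for $X\in\Q$. As $q^4\neq1$, the eigenvalues of $K_1,K_3$ separate the nine weights. So $T$ preserves weights, and it commutes with all group-like elements of $\Qh$.

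Consider
\begin{equation}
D=TE_4-E_4T .
\end{equation}
By \eqref{eq:mixed}, the brackets of $E_4$ with $F_1,\bF_2,F_3$ are combinations of group-like elements. Hence $D$ supercommutes with $F_1,\bF_2,F_3$, and its kernel is stable under them. It suffices to show that $Dw_i=0$ for all $i$.

The map $D$ shifts weights by $(-1,1)$, so $Dw_1=Dw_3=0$. For $i=2,4$, solve \eqref{eq:key} for $E_4w_i$. This gives $E_4w_i=x_iw_i$ with $x_i\in\Q$. The coefficients in \eqref{eq:key} are symmetric under $\VV\leftrightarrow\VV'$, so the same $x_i$ works in $\WW'$. Since $Tw_i$ is a multiple of $w_i$,
\begin{equation}
TE_4w_i=Tx_iw_i=x_iTw_i=E_4Tw_i .
\end{equation}
Thus $D=0$.

This argument used no property of the constants $m_{kl},p_k,\bar p_k$ except that they are non-zero, so we may apply the mirror map \eqref{eq:mirror}. On representations it acts by $v_1\leftrightarrow v_2$, $v_3\leftrightarrow v_4$, $a_k\leftrightarrow\bc_k$, $b_k\leftrightarrow\bd_k$, $s_k\leftrightarrow t_k$, and it reverses the tensor factors. It preserves \eqref{eq:lift} and exchanges the two numbers \eqref{eq:generic}. Hence $T$ also commutes with $\bF_4$, and so with all of $\Qh$.

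Finally, fixing $s$ or $t$ leaves finitely many points on the curve \eqref{eq:curve}, because $q+q^{-1}\neq0$. The pairs that satisfy the hypothesis of (c) are therefore dense. The R-matrix of \cite{BK} is defined by \eqref{eq:coco} for $\Q$, so its invariance under $\Qh$ extends by continuity. This completes the proof of the theorem.

\section{Conventional Quantum Affine Limit}\label{sec:conv}

\paragraph{Algebra.}
As $g\to0$, the constants $m_{24},m_{42},p_k,\bar p_k$ vanish. What remains are the Chevalley--Serre relations of $\mathcal{U}_q[\widehat{\mathfrak{sl}}(2|2)]$, in the presentation of \cite{BGM}, with central elements $U_k$ adjoined. This algebra is graded by $B_k$, the number of $E_k$ minus the number of $F_k$. Let $J=\prod_k(U_k\otimes1)^{1\otimes B_k}$. By \eqref{eq:copro}, $J^{-1}\Delta J$ is the standard coproduct, with no $U_k$.

\paragraph{Fundamental Representation.}
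Keep $a$ and a generic $U$ fixed, take the upper sign in (b), and choose the branches $V\to r$ and $\tg/g\to1$. Write $c_k=\bc_k/U_k$ and $d_k=\bd_k/U_k$. Then \eqref{eq:constraints} gives $b,c,a_4,d_4\to0$ and
\begin{equation}
d\to\frac1a,\qquad b_4\to\frac{\alpha\ta z}{a},\qquad c_4\to-\frac{a}{\alpha\ta z},\qquad
z=\frac{qU^2-1}{U^2-q}.
\end{equation}
After rescaling $v_3,v_4$ by $a$, this is the standard evaluation representation with parameter $z$. On it, $J$ acts as $U^{1\otimes B}$ with $B=\mathrm{diag}(0,0,1,1)$.

\paragraph{Fundamental R-Matrix.}
We use the standard fact that, for $q$ not a root of unity and generic $z/z'$, the intertwiner of two such evaluation representations is unique up to a factor and is the Perk--Schultz R-matrix \cite{PS,BGZ}; see also \cite{Yamane} at $x=0$. Normalize $\R$ to unit norm. By (c), each of its accumulation points for $g\to0$ intertwines the limiting affine algebra. Hence, up to normalization, the twist $J$ and the rescaling of the basis, $\R$ tends to the Perk--Schultz R-matrix.

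\section{Yangian Limit}\label{sec:yang}

We follow \cite{BGM} and identify the Yangian generators through their evaluation representation and coproduct. Let $q=e^\epsilon$ and $\epsilon\to0$, with $g$, $a$ and $U^2\neq1$ fixed. Take $U_4=U^{-1}$, $\tg/g\to1$ and $V=q^C$. Then \eqref{eq:curve} gives $C^2\to\frac14-g^2(U-U^{-1})^2$. For $X=E,F$ put $X_{ij}=[X_i,X_j]$ and $X_{321}=[X_{32},X_1]$, and define
\begin{equation}\label{eq:Z}
Z_+=\lim_{\epsilon\to0}\frac{-\alpha\ta F_4-E_{321}}{\epsilon},\qquad
Z_-=\lim_{\epsilon\to0}\frac{(\alpha\ta)^{-1}E_4-F_{321}}{\epsilon},
\end{equation}
\begin{equation}\label{eq:hat}
\widehat E=\half\bigl(Z_++g\alpha(1+U^2)F_2\bigr),\qquad
\widehat F=-\half\bigl(Z_-+g\alpha^{-1}(1+U^{-2})E_2\bigr).
\end{equation}

\paragraph{Fundamental Representation.}
On $\VV$, the operator $E_{321}$ has entries $a,b$ in the positions where $F_k$ has $c_k,d_k$. Likewise $F_{321}$ has entries $c,d$ where $E_k$ has $a_k,b_k$. With $\theta=(U+U^{-1})/(U-U^{-1})$, ratios of the constraints \eqref{eq:constraints} give
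\begin{equation}
\begin{aligned}
-\frac{\alpha\ta c_4}{a}&=\frac{\tg}{g}\,\frac{U/r-r/U}{t-1/t}=1-\epsilon\theta(C+\half)+O(\epsilon^2),\\
\frac{a_4}{\alpha\ta c}&=\frac{\tg}{g}\,\frac{U/r-r/U}{s-1/s}=1+\epsilon\theta(C-\half)+O(\epsilon^2).
\end{aligned}
\end{equation}
At $\epsilon=0$ they also give
\begin{equation}
g\alpha(1+U^2)c=-\theta(C-\half)a,\qquad g\alpha^{-1}(1+U^{-2})a=\theta(C+\half)c .
\end{equation}
The formulas for $b_k,d_k$ follow by $r\to1/r$ and $\half\to-\half$. So the limits \eqref{eq:Z} exist, and
\begin{equation}
\widehat E=\mathrm{i}gu\,E_{321},\qquad \widehat F=\mathrm{i}gu\,F_{321},\qquad u=\mathrm{i}\theta C/g .
\end{equation}

\paragraph{Coalgebra.}
On tensor products of fundamental representations, $K_1K_2K_3=K_4^{-1}=:q^H$. Set
\begin{equation}
\Theta(X,U)=X_{32}\otimes X_1-UX_1\otimes X_{32}-UX_3\otimes X_{21}+X_{21}\otimes X_3 .
\end{equation}
Expanding \eqref{eq:copro} to first order in $\epsilon$ gives
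\begin{equation}
\begin{aligned}
\Delta E_{321}&=E_{321}\otimes1+Uq^{-H}\otimes E_{321}-\epsilon\,\Theta(E,U)+O(\epsilon^2),\\
\Delta F_{321}&=F_{321}\otimes q^{H}+U^{-1}\otimes F_{321}+\epsilon\,\Theta(F,U^{-1})+O(\epsilon^2).
\end{aligned}
\end{equation}
By induction on the number of factors, the limits \eqref{eq:Z} exist on all such tensor products, and $\Delta Z_\pm=Z_\pm\otimes1+U^{\pm1}\otimes Z_\pm\pm\Omega_\pm$ with
\begin{equation}
\begin{aligned}
\Omega_+&=\Theta(E,U)+UH\otimes E_{321}-E_{321}\otimes H,\\
\Omega_-&=\Theta(F,U^{-1})-U^{-1}H\otimes F_{321}+F_{321}\otimes H .
\end{aligned}
\end{equation}
Put $C_\pm=g\alpha^{\pm1}(1-U^{\pm2})$. Substituting into \eqref{eq:hat} yields
\begin{equation}
\begin{aligned}
\Delta\widehat E&=\widehat E\otimes1+U\otimes\widehat E+\half\bigl(\Omega_++C_+U^{-1}\otimes F_2-U^2F_2\otimes C_+\bigr),\\
\Delta\widehat F&=\widehat F\otimes1+U^{-1}\otimes\widehat F+\half\bigl(\Omega_--C_-U\otimes E_2+U^{-2}E_2\otimes C_-\bigr).
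\end{aligned}
\end{equation}
These are the coproducts that define the Yangian generators $\widehat{\mathfrak Q}{}^1{}_1$ and $\widehat{\mathfrak S}{}^1{}_1$ in Table~2 of \cite{B07}. The other level-one generators are obtained from them by brackets with level zero.

\section{Conclusions}

The affine invariance of the deformed Hubbard R-matrix has two sources. The central extension makes the quartic Serre elements invertible, so that four vectors control the tensor product. The relations $s_2s_4=t_2t_4=1$ then make the affine action on these vectors symmetric in the two sites. The first mechanism is lost at $g=0$, which is consistent with the affine generators being independent conditions in the conventional case. It would be interesting to find an analogue of \eqref{eq:key} for the bound state representations of \cite{LMR}.

\appendix
\section{Existence of the R-Matrix}\label{app:exist}

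The existence of a non-zero solution of \eqref{eq:coco} for $\Q$ is known from \cite{BK}. Here we obtain it without solving for its entries. The underlying idea, that $\WW$ is a long multiplet determined by its central charges, comes from \cite{B06,BK}.

\paragraph{Irreducibility.}
From \eqref{eq:act2} and \eqref{eq:act4},
\begin{equation}\label{eq:connect}
E_2F_3\bF_2F_1w_2=(a\bc'-qts'a'\bc)\,w_3,\qquad
E_2F_1\bF_2F_3w_4=(q^{-1}ts'b'\bd-b\bd')\,w_1 .
\end{equation}
Assume that $s^2s'^2\neq1$ and that both coefficients are non-zero, for $\WW$ and for $\WW'$. These are open conditions. They hold for $\VV'=\VV$ when $s^4\neq1$, because $(1-qst)(1-st/q)=\Psi\neq0$.

By the path argument of Sec.~\ref{sec:rmat}, every non-zero $\Q$-submodule contains some $w_i$. It then contains all four, by \eqref{eq:connect} together with $E_3^2w_3=(q+q^{-1})w_4$ and $E_1^2w_1=(q+q^{-1})w_2$. So $\WW$ and $\WW'$ are irreducible.

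\paragraph{Isomorphism.}
For $x\in\Q$, let $\langle x\rangle$ be the coefficient of $w_2$ in $xw_2$. We claim that it is the same in $\WW$ and $\WW'$. Group-like elements act alike on $w_2$ in both spaces. By \eqref{eq:mixed} we may therefore take $x=fe$, with $f$ a word in the $\bF_j$ and $e$ a word in the $E_j$.

By the weights and $E_2^2=0$, a word $e$ that does not annihilate $w_2$ must apply $E_2,E_3,E_2$ in this order, and then $E_1$ or $E_3$. Now $E_3E_2E_3E_2w_2=0$ by \eqref{eq:cubic}, and $E_1E_2E_3E_2w_2=P_2(E)w_2$. Thus $e$ can be replaced by a multiple of $1$, $E_2$, $E_3E_2$ or $E_2E_3E_2$, in the same way in both spaces. Reading from the left, $f$ can likewise be replaced by a multiple of $1$, $\bF_2$, $\bF_2F_3$ or $\bF_2F_3\bF_2$. Now move $\bF_2$ and $F_3$ to the right, where they annihilate $w_2$. This expresses $\langle fe\rangle$ through eigenvalues of group-like elements, and the claim follows.

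Consequently the submodule of $\WW\oplus\WW'$ generated by $(w_2,w_2)$ does not contain $(w_2,0)$. As both summands are irreducible, it is the graph of an isomorphism $T:\WW\to\WW'$. By Schur's lemma, $T$ is unique up to a factor.

\end{document}
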